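# The space of spherical $n$-gons is a wedge of $(n-2)$-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eremenko and Gabrielov proved that the space of all Schwarz–Klein spherical triangles is a 3-manifold homotopy equivalent to an infinite graph. We determine the homotopy type for every number of sides. The space of all spherical $n$-gons, with arbitrarily large angles and side lengths, is a $(2n-3)$-manifold homotopy equivalent to a countably infinite wedge of $(n-2)$-spheres.

## 1. Introduction

A *spherical $n$-gon* is a closed oriented disc $\Delta$ with distinct boundary points $a_0,\dots,a_{n-1}$ in positive cyclic order, called vertices. It carries a metric of curvature 1 with geodesic sides and conic singularities at the vertices. Indices are taken modulo $n$, and side $j$ runs from $a_{j-1}$ to $a_j$. The lengths $\ell_j$ and angles $\theta_j$, measured in radians, are positive and otherwise unrestricted. Let $P_n$ be the space of spherical $n$-gons up to isometries preserving orientation and labels.

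**Previous results.** Eremenko and Gabrielov [EG] proved the following.

> $P_3$ is a connected orientable real analytic 3-manifold, embedded in $\mathbb R^6$ by lengths and angles. It is homotopy equivalent to the 1-skeleton of the cubical partition of the closed octant, hence to a countably infinite wedge of circles.

This was used in [EMP] to describe the moduli of spherical tori with one cone point. For $n\ge4$, the global results known to me concern prescribed angles. Polygons with two angles that are not multiples of $\pi$ are enumerated in [EGT], and generic quadrilaterals are classified in [G]. For closed cone surfaces, Mondello and Panov show that moduli spaces with fixed angles can have many components [MP1], and they study the local models of the moduli spaces [MP2]. In Euclidean geometry, Fortier Bourque [FB] proved that the space of immersed $n$-gons up to similarity is $\mathbb R^{2n-4}$. I know of no earlier determination of the homotopy type of $P_n$ for any $n\geq4$.

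**Theorem 1.** *Let $n\ge3$.*

**(a)** *$P_n$ is homotopy equivalent to a wedge of countably infinitely many copies of $S^{n-2}$. In particular it is connected, and $\pi_k(P_n)=0$ for $1\le k\le n-3$.*

**(b)** *$P_n$ is a parallelizable real analytic manifold of dimension $2n-3$. Lengths and angles define an analytic immersion $P_n\to\mathbb R^{2n}$, which is an embedding if and only if $n=3$.*

The main new result is (a) for all $n\ge4$. For $n=3$ we quote the homotopy type and the injectivity from [EG]. The smoothness in (b) is a familiar kind of calculation; compare [S, MP2].

**Method.** Up to a set that does not affect homology, we cut $P_n$ into chambers indexed by $\mathbb Z_{\ge0}^n$, with walls $\ell_j=\pi$. The intersections of walls have the homology of certain spaces of surfaces with logarithmic branch points. The main step, Theorem 4.1, shows that each of these spaces has reduced homology in a single degree.

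Several tools are classical. Logarithmic ends are due to Nevanlinna [N]. Maximal discs are Thurston's idea; see [KP], and [GM] for these surfaces. Attaching hemispheres goes back to Klein and produces the cubical pattern in [EG]. The orderings in Section 4 are modelled on the Tamari shelling of the complex of triangulations of a polygon.

## 2. Conventions and local structure

Write $f:\Delta\to S^2$ for a developing map and $v_j=f(a_j)$. A polygon together with a choice of $f$ is *framed*.

We use the usual deformation topology. To move a vertex, replace $f$ near it by $g\circ f$, where $g$ is a diffeomorphism $C^1$-close to the identity and supported in a small disc. To move a side with its ends fixed, enlarge the surface by a thin collar and lift the new arc.

By isotopy lifting, the result depends only on the new developed boundary, and the inverse moves recover the original polygon. Thus the topology is Hausdorff, and each small perturbation of the developed boundary comes from a unique nearby polygon. Cutting and gluing along continuously varying arcs are continuous operations. Components are second countable by the Poincaré–Volterra theorem.

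A *segment* is a geodesic arc of length $<\pi$. A *projective map* is a map $x\mapsto Ax/|Ax|$ of $S^2$ with $A\in GL_3^+(\mathbb R)$. Projective maps act on framed polygons by postcomposition. They preserve geodesics, antipodality, and comparisons of geodesic lengths with multiples of $\pi$.

A *disc* in a surface is an open subset of its interior that $f$ maps homeomorphically onto an open round disc. The inverse map extends to the closed disc, so we may speak of vertices on its boundary. A *hemisphere* is a disc of radius $\pi/2$. A segment that meets a hemisphere has an endpoint in it. Hence:

**(H)** *A hemisphere does not meet a segment whose ends are vertices or boundary points of the surface.*

**Proof of Theorem 1(b).** Transporting an orthonormal frame along a broken geodesic defines an analytic map $\Phi:\mathbb R^{2n}\to SO(3)$ of the lengths and angles. The curve closes up when $\Phi=1$, and $P_n\to\Phi^{-1}(1)$ is a local homeomorphism. Up to sign, the partial derivatives of $\Phi$ are the infinitesimal rotations about the points $v_j$ and about the poles $\nu_j$ of the sides.

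Suppose that all these vectors lie in a plane. Since $v_{j-1},v_j\perp\nu_j$, we get $v_j=\pm v_0$ and $\nu_j=\pm\nu_1$ for all $j$. By reflection, $f$ extends to a branched covering from the double of $\Delta$ to $S^2$, unbranched outside $\pm v_0$. By Riemann–Hurwitz, $\{\pm v_0\}$ has exactly two preimages. This is impossible, because all $n\ge3$ vertices are preimages.

So $\Phi$ is a submersion at the data of every polygon. Therefore $P_n$ is an analytic $(2n-3)$-manifold, immersed with trivial normal bundle. Part (a) shows that it is connected and noncompact, so stable parallelizability implies parallelizability.

For $n\ge4$, take a small strictly convex $n$-gon. Inserting a slit sphere along a side or diagonal adds $2\pi$ to two angles and changes no length. Do this either along $a_0a_1$ and $a_2a_3$, or along $a_1a_2$ and $a_3a_0$. The two results have the same lengths and angles. In the first, a hemisphere is adjacent to the side $a_0a_1$. In the second, such a hemisphere would meet the diagonal $a_0a_2$, contrary to (H). So the immersion is not injective. ∎

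Homology has integer coefficients unless stated otherwise. Call a locally compact space $Z$ *negligible* if $H_c^*(Z;L)=0$ for every local system $L$. Every product $[0,1)\times Y$ is negligible. So is any space with a finite closed filtration whose successive differences are disjoint unions of such products.

**Lemma 2.1.** *If $Z$ is a closed negligible subset of a manifold $M$, then $M\setminus Z\to M$ is an isomorphism on homology and is surjective on fundamental groups.*

*Proof.* The exact sequence for $H_c^*$ and Poincaré duality give an isomorphism on homology with coefficients in any local system on $M$. For the last assertion, use $H_0$ with coefficients in the group ring of the fundamental group. ∎

## 3. Nevanlinna polygons

For distinct $p,p'\in S^2$, let $\Lambda$ be the universal cover of $S^2\setminus\{p,p'\}$. It has a coordinate $x+it=\pm\log\frac{z-p}{z-p'}$. Its *leaves* $t=\text{const}$ project to the circular arcs joining $p$ and $p'$. A half-plane $t\ge t_0$ is a *logarithmic end*.

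Take an $n$-gon, $n\ge2$, whose closed sides develop injectively onto circular arcs, not necessarily geodesic. Glue a logarithmic end to each side. The resulting open surface $X$, with its developing map and its labelled vertices, is a framed *Nevanlinna $n$-gon*. The original sides are forgotten. The metric completion of $X$ adds exactly the vertices, which are logarithmic branch points.

A regular smooth arc between vertices, with tangent directions at its ends, stays at bounded $t$ in each logarithmic end. Consequently, two operations produce Nevanlinna polygons again:

- postcomposing $f$ with an orientation-preserving diffeomorphism of $S^2$;
- cutting along an injectively developed circular arc between two vertices, and gluing a logarithmic end to one of the two parts.

The map $f$ is a covering over $S^2\setminus\{v_j\}$. If the $v_j$ take only two values, it follows that $X=\Lambda$ and $n=2$.

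For $n\ge3$, moving vertices as in Section 2 makes $(v_0,\dots,v_{n-1})$ local coordinates on the space of framed Nevanlinna $n$-gons. The Möbius group acts freely on this space, with local slices obtained by fixing three distinct values. Let $N=N_n$ be the quotient by $SO(3)$. It is an oriented $(2n-3)$-manifold.

**Lemma 3.1.** *Let $n\ge3$. The $j$-th end extends to a maximal embedded half-plane $\{t>t_j\}$, with $t_j>-\infty$. The limit arc $\lambda_j=\{t=t_j\}$ passes through a vertex other than $a_{j-1},a_j$.*

*The discs having $a_{j-1}$ and $a_j$ on their boundary are exactly the strips $\tau<t-t_j<\tau+\pi$, for $\tau\ge0$. Only the disc $D_j$ with $\tau=0$ has a third vertex on its boundary. It depends continuously on $X$, and each condition $a_i\in\partial D_j$ is closed.*

We call this half-plane the $j$-th *pencil*, and $t-t_j$ the *depth*.

*Proof.* An embedding of $\{t>t'\}$ extends continuously to the leaf $t=t'$, with values in the completion. Near $a_{j-1}$ and $a_j$ it extends to all $t$. If the leaf meets no other vertex, compactness gives an extension to $\{t>t'-\varepsilon\}$.

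The extension remains injective. Otherwise, by uniqueness of lifts, it would be invariant under a deck transformation, contradicting injectivity on the end. If it extended to all of $\Lambda$, path lifting would make its image open and closed in $X$, forcing $n=2$.

Now let $D$ be a disc with $a_{j-1},a_j$ on its boundary. Cut along any circular arc in $D$ joining them, and glue an end to the part containing the $j$-th end. The result is a Nevanlinna 2-gon, hence $\Lambda$. So every such arc is a leaf of the pencil, and $D$ is one of the stated strips.

Under a small deformation, the part of the pencil of depth $\ge\varepsilon$ persists. A vertex on $\lambda_j$ still prevents continuation to depth $-\varepsilon$. A vertex at positive distance from $\overline{D_j}$ remains so. This proves the last assertions. ∎

### Marked polygons

Let $B$ be the space of triples $(p,p',D)$ modulo rotations, where $D\subset S^2$ is a round disc and $p,p'\in\partial D$ are distinct. Coordinates on $B$ are the radius $r\in(0,\pi)$ and the central angle $\alpha\in(0,2\pi)$ of the positive arc from $p$ to $p'$. Divide this rectangle into five strata:

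$$B_-=\{r<\tfrac\pi2\},\qquad B_+=\{r>\tfrac\pi2\},\qquad o=(\tfrac\pi2,\pi),$$
$$B_s=\{r=\tfrac\pi2,\ \alpha<\pi\},\qquad B_l=\{r=\tfrac\pi2,\ \alpha>\pi\}.$$

Any two triples in one stratum are related by a projective map, which can locally be chosen continuously. For $B_\pm$, use diagonal matrices to change the radius, and $SO_0(2,1)$ to move the two points. For the other strata, use $GL_2^+(\mathbb R)$ acting on the plane of $\partial D$.

Let $\rho_\tau$ be the flow on $B$ that turns $\partial D$ about $p,p'$ through the angle $\tau$, so that the arc from $p$ to $p'$ moves into $D$. It fixes $o$. Every other orbit is periodic, crosses $r=\pi/2$ transversally, and has the itinerary

$$B_s\to B_+\to B_l\to B_-\to B_s.\tag{1}$$

A *marking* of a Nevanlinna polygon with vertices $a_0,\dots,a_m$ is a disc $D$ with $a_0,a_m$ on its boundary. Let $M_m$ be the space of marked polygons modulo rotations. Define $\mathrm{pr}:M_m\to B$ by $(v_0,v_m,f(D))$.

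We have $M_1=B$. For $m\ge2$, Lemma 3.1 gives

$$M_m=N_{m+1}\times[0,\infty),\qquad \mathrm{pr}(X,\tau)=\rho_\tau\,\mathrm{pr}(X,0).$$

The marking with $\tau=0$ is the *root disc*.

Let $T$ be the space of round discs with three positively ordered boundary points, modulo rotations:

$$T=\{(r,\alpha_1,\alpha_2):0<r<\pi,\ \alpha_i>0,\ \alpha_1+\alpha_2<2\pi\}.$$

Define maps $T\to B$ by $e_1=(r,\alpha_1)$, $e_2=(r,\alpha_2)$ and $e_0=(r,\alpha_1+\alpha_2)$. Each is a trivial bundle with fibre an open interval.

**Lemma 3.2.** *For $1\le g<m$, the subset of $N_{m+1}$ on which $a_g$ lies on the boundary of the root disc is homeomorphic to*

$$M_g\times_BT\times_BM_{m-g},$$

*where the fibre products use $e_1$ and $e_2$. The map $\mathrm{pr}(\cdot,0)$ becomes $e_0$. The vertices on the boundary of the root disc are those on the boundaries of the two markings.*

*Proof.* Cut along disjoint circular arcs in the root disc from $a_0$ to $a_g$ and from $a_g$ to $a_m$. Glue a logarithmic end to the part containing ends $1,\dots,g$, and another to the part containing ends $g+1,\dots,m$. Each result contains a copy of the root disc, which marks it.

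Conversely, cut two marked polygons along such arcs. Glue them, and a logarithmic end, to the three sides of the circular triangle that remains in the disc. The disc embeds in the result with $a_0,a_g,a_m$ on its boundary, so it is the root disc. The two constructions are independent of the arcs, continuous, and mutually inverse. ∎

**Lemma 3.3.** *$N_n$ is contractible.*

*Proof.* This also follows from Nevanlinna's theory, but here is a direct argument. We have $N_3=T$. For $m\ge3$, partition $N_{m+1}$ according to the largest $g<m$ for which $a_g$ lies on the boundary of the root disc. The pieces are $M_g\times_BT\times_BM'_{m-g}$, where $M'_k$ is the part $\tau>0$ of $M_k$, and $M'_1=B$.

The map $e_1:T\times_BM'_{m-g}\to B$ is a fibre bundle, because its framed version is Möbius equivariant and the Möbius group is transitive on triples. It is trivial since $B$ is contractible. Thus each piece with $g\ge2$ has a factor $[0,\infty)$, and their closed union is negligible.

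The remaining open piece is $N_m\times\mathbb R^2$. By induction and Lemma 2.1, $N_{m+1}$ is acyclic and simply connected. ∎

## 4. The antipodal loci

For $J\subset\{1,\dots,n\}$ put

$$A_j=\{X\in N:v_j=-v_{j-1}\},\qquad A_J=\bigcap_{j\in J}A_j,\qquad A_\emptyset=N.$$

If $|J|\ge n-1$ then $A_J$ is empty, since the $v_j$ take at least three values. Otherwise the conditions are independent in the coordinates $v_j$. Hence $A_J$ is a transverse intersection, orientable and of dimension $2n-3-2|J|$.

**Theorem 4.1.** *If $|J|\le n-2$, then $A_J$ is nonempty, and its reduced homology is free and concentrated in degree $n-2-|J|$.*

We use the bounded derived category of sheaves of abelian groups, with base change and the projection formula for direct images with proper support [KS, Chapter II]. Tensor products are derived. A complex on $B$ is called *constructible* if its cohomology sheaves are constant on each of the five strata. No finite generation is assumed.

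### 4.1. A recursion

Let $w=w_1\cdots w_m$ be a word in the letters $\mathsf f,\mathsf a,\mathsf c$. Define $M(w)$ from $M_m$, and for $m\ge2$ define $N(w)$ from $N_{m+1}$, as follows:

- if $w_j=\mathsf f$, impose nothing on side $j$;
- if $w_j=\mathsf a$, require $v_j=-v_{j-1}$;
- if $w_j=\mathsf c$, add the choice of a shortest geodesic in $S^2$ from $v_{j-1}$ to $v_j$.

The last operation is the oriented real blow-up of the antipodal locus. Indeed, the initial direction and the length of the geodesic are polar coordinates for $v_j$ around $-v_{j-1}$.

For $I\subset\{1,\dots,m-1\}$, let $M(w,I)$ be the open subset of $M(w)$ where no $a_i$ with $i\in I$ lies on the boundary of the marking. Set

$$F(w,I)=R\,\mathrm{pr}_!\,\mathbb Z_{M(w,I)}.$$

Projective maps preserve all these conditions and choices. They therefore trivialize $\mathrm{pr}$ locally over each stratum, so **$F(w,I)$ is constructible.**

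For one-letter words, $F(\mathsf f)=\mathbb Z_B$ and $F(\mathsf a)=\mathbb Z_{\{o\}}$. The complex $F(\mathsf c)$ is the direct image from the blow-up $S^1\times[0,\infty)$ of $B$ at $o$.

Given complexes $F_1,F_2$ on $B$, put $K=e_1^*F_1\otimes e_2^*F_2$. We also write $K$ for its pullback to $T\times[0,\infty)$. Let $\varphi(y,\tau)=\rho_\tau e_0(y)$, and define the *closed* and *open products*

$$C(F_1,F_2)=R\varphi_!\big(K|_{T\times[0,\infty)}\big),\qquad O(F_1,F_2)=R\varphi_!\big(K|_{T\times(0,\infty)}\big).$$

Let $m\ge2$, and choose any total order $\prec$ on $\{1,\dots,m-1\}$. For each $g$ set

$$F'_g=F\big(w_1\cdots w_g,\ \{i<g:i\prec g\}\big),$$
$$F''_g=F\big(w_{g+1}\cdots w_m,\ \{i-g:i>g,\ i\prec g\}\big).$$

Partition $N(w)$ according to the $\prec$-first index $g$ for which $a_g$ lies on the boundary of the root disc. The pieces are the successive differences of a closed filtration. On the piece with index $g$, the marking $\tau=0$ belongs to $M(w,I)$, for an initial segment $I$, exactly when $g\notin I$. Lemma 3.2 and the Künneth formula therefore give:

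**(R)** *If $I$ is an initial segment of $\prec$, then $F(w,I)$ is an iterated extension of the complexes $O(F'_g,F''_g)$ for $g\in I$ and $C(F'_g,F''_g)$ for $g\notin I$. Also, $R\Gamma_c(N(w))$ is an iterated extension of the complexes $R\Gamma_c(T;e_1^*F'_g\otimes e_2^*F''_g)$.*

### 4.2. Vanishing in high degrees

Consider the following properties of a complex $F$ on $B$. All are preserved by extensions.

- $F$ is *null* if $H_c^*(B;F)=0$.
- $F$ has $(P_\pm)$ if $H_c^*(B_s\cup B_\pm;F)=0$.
- $F$ has *ceiling $d$* if its stalk cohomology lies in degrees $\le d$ away from $o$, and in degrees $\le d+1$ at $o$.

For constructible $F$, the complex $R\Gamma_c(B_s\cup B_\pm;F)$ is a shift of the cone of the generization map from the stalk on $B_s$ to the stalk on $B_\pm$. So in that case $(P_\pm)$ says that $F$ is constant on $B_s\cup B_\pm$.

Both $F(\mathsf f)$ and $F(\mathsf c)$ have $(P_+)$, $(P_-)$ and ceiling $0$. Moreover $F(\mathsf c)$ is null.

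**Lemma 4.2.**

1. *Every closed product is null and has $(P_+)$. Every open product has $(P_-)$.*
2. *If $F_1,F_2$ are constructible and have $(P_+)$, then $O(F_1,F_2)$ has $(P_+)$.*
3. *If one of $F_1,F_2$ is $\mathbb Z_B$ and the other is null, then $O(F_1,F_2)$ is null.*
4. *$F(\mathsf f^m,\emptyset)=0$ for $m\ge2$.*

*Proof.* For part 1, project the relevant subset of $T\times[0,\infty)$ to $T$. By (1), each fibre is a disjoint union of half-open intervals. The complex $K$ is constant on the fibres, so its direct image with proper support is zero.

For part 2, use the triangle $O\to C\to Re_{0!}K$. We must show that $K$ has no compactly supported cohomology on

$$e_0^{-1}(B_s\cup B_+)=\{r>\tfrac\pi2\}\cup\{r=\tfrac\pi2,\ \alpha_1+\alpha_2<\pi\}.$$

This set is homeomorphic to a closed half-space. Both $e_1$ and $e_2$ map it into $B_s\cup B_+$, so $K$ is constant on it.

For part 3, integrating along the fibres shows that $H_c^*(B;O)$ is a shift of the compactly supported cohomology of the null factor.

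For part 4, $M_m\to B$ is a fibre bundle by Möbius equivariance, so the complex is constant. It is also null, since $M_m$ has a factor $[0,\infty)$. Hence it is zero. ∎

We next describe the stalks of the products. At $\beta\in B$ the stalk is $R\Gamma_c(\Sigma;K)$, where

$$\Sigma=\{(y,\tau):e_0(y)=\rho_{-\tau}\beta\}.$$

This surface is an open interval times the range of $\tau$. If $\beta=o$, then $e_1$ and $e_2$ map $\Sigma$ into $B_s$.

If $\beta\ne o$, then as $\tau$ increases, $\rho_{-\tau}\beta$ runs cyclically through $B_+,B_s,B_-,B_l$. Accordingly $\Sigma$ is divided into open *plus strips*, *$s$-lines*, open *minus strips* and *$l$-lines*, in this cyclic order. For the closed product there is also the boundary line $\tau=0$.

Each $l$-line contains two distinct *special points*, $\alpha_1=\pi$ and $\alpha_2=\pi$. At a special point, one of $e_1,e_2$ takes the value $o$, and the other takes a value in $B_s$. If $F_1,F_2$ are constructible, then $K$ is constant on each strip and on each component of a line with its special points removed.

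The next lemma gains one degree over the bound given by dimension. It is the heart of the proof.

**Lemma 4.3.** *Let $F_1,F_2$ be constructible, with $(P_+)$ and with ceilings $d_1,d_2$. Suppose that one of them is null and the other has $(P_-)$. Put $d=d_1+d_2$. Then both products have ceiling $d+1$, and $H_c^k(T;K)=0$ for $k>d+2$.*

*Proof.* By symmetry, assume that $F_1$ is null. Then $F_2$ is constant on $B_-\cup B_s\cup B_+$.

For $\beta=o$, the surface $\Sigma$ has dimension 2 and the stalks of $K$ lie in degrees $\le d$. This gives the required bound $d+2$.

Let $\beta\ne o$. The stalks of $K$ lie in degrees $\le d$, except at special points, where the bound is $d+1$. So the union of all the lines has compactly supported cohomology in degrees $\le d+1$. It follows that $H_c^k(\Sigma;K)=0$ for $k>d+2$, and that $H_c^{d+2}(\Sigma;K)$ is generated by classes coming from the open strips. We show that these classes vanish.

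Every plus strip is followed by an $s$-line and then by a minus strip. Let $U$ be the open union of these three sets. By $(P_+)$, the union of the first two has no compactly supported cohomology. Hence the minus strip carries all of $H_c^*(U;K)$. Thus every class coming from a plus strip also comes from a minus strip.

Every minus strip is followed by an $l$-line. Near the special point $\alpha_1=\pi$ of this line, $e_1=(r,\alpha_1)$ is a local homeomorphism $\Sigma\to B$. Choose a neighbourhood $V$ of this point that $e_1$ maps homeomorphically onto a small open rectangle around $o$. On $V$, the complex $e_2^*F_2$ is constant, with stalk $G$, say. By constructibility,

$$R\Gamma_c(V;K)\cong R\Gamma_c(B;F_1)\otimes G=0.$$

The intersection of $V$ with the minus strip is an open 2-cell. Since $K$ is constant on the strip, this cell carries all of the strip's compactly supported cohomology. So every class coming from the strip comes from $V$, and vanishes. Therefore $H_c^{d+2}(\Sigma;K)=0$.

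The argument for $T$ is the same, one dimension higher. The plane $r=\pi/2$ contains two disjoint special lines $\alpha_i=\pi$, and it contributes only in degrees $\le d+2$. Classes from $\{r>\pi/2\}$ move to $\{r<\pi/2\}$ through the part $\alpha_1+\alpha_2<\pi$ of this plane. Classes from $\{r<\pi/2\}$ vanish in a small box around a point of the line $\alpha_1=\pi$. ∎

**Proposition 4.4.** *Let $w$ be a word of length $m\ge2$ in $\mathsf f,\mathsf c$ that contains $\mathsf c$. Then $H_c^k(N(w))=0$ for $k>m$.*

*Proof.* Let $p$ and $q$ be the positions of the first and last $\mathsf c$. Put

$$I_1(w)=\{1,\dots,p-1\},\quad I_2(w)=I_1(w)\cup\{q,\dots,m-1\},\quad I_3(w)=\{1,\dots,m-1\}.$$

We prove the following by induction on $m\ge1$:

> All three complexes $F(w,I_i(w))$ have $(P_+)$ and ceiling $m-1$. The first two are null, and the third has $(P_-)$.

The case $m=1$ was noted above. For $m\ge2$, use the order

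$$p-1,\ p-2,\dots,1;\qquad q,\ q+1,\dots,m-1;\qquad q-1,\ q-2,\dots,p.$$

The sets $I_i(w)$ are initial segments of it. Write $w'=w_1\cdots w_g$ and $w''=w_{g+1}\cdots w_m$. The factors in (R) are:

| range of $g$ | $F'_g$ | $F''_g$ |
|---|---|---|
| $g<p$ | $F(\mathsf f^g,\emptyset)$ | $F(w'',I_1(w''))$ |
| $g\ge q$ | $F(w',I_2(w'))$ | $F(\mathsf f^{m-g},\emptyset)$ |
| $p\le g<q$ | $F(w',I_1(w'))$ | $F(w'',I_3(w''))$ |

In the first two rows, one factor is null by induction, and the other is $\mathbb Z_B$ or $0$ by Lemma 4.2(4). In the last row, the first factor is null and the second has $(P_-)$. So Lemma 4.3 applies in every row, with $d=m-2$.

Thus all the products have ceiling $m-1$, and they have $(P_+)$ by Lemma 4.2. For $I_1$ and $I_2$, open products occur only in the first two rows, where they are null by Lemma 4.2(3). Closed products are always null. For $I_3$ only open products occur, which gives $(P_-)$. This completes the induction.

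The last assertions of (R) and of Lemma 4.3 now give the proposition. ∎

### 4.3. Vanishing in low degrees

Let $\mathcal D(k)$ be the class of bounded complexes of abelian groups with $H^i=0$ for $i<k$ and with $H^k$ free. It is closed under extensions and under uniformly bounded direct sums. Its objects are represented by complexes of free groups in degrees $\ge k$, so $\mathcal D(k)\otimes\mathcal D(k')\subset\mathcal D(k+k')$.

**Proposition 4.5.** *Let $w$ be a word of length $m\ge2$ in $\mathsf f,\mathsf a$, with $h$ letters $\mathsf a$. Then $R\Gamma_c(N(w))\in\mathcal D(m-h)$.*

*Proof.* Say that $F$ has *floor $k$* if its stalks lie in $\mathcal D(k)$ away from $o$, and in $\mathcal D(k+1)$ at $o$. Thus $F(\mathsf a)$ has floor $-1$.

Suppose that each of $F_1,F_2$ either is constructible with floor $k_i$, or equals $\mathbb Z_B$, in which case put $k_i=0$. Set $k=k_1+k_2$.

For $\beta\ne o$, decompose $\Sigma$ as above, but do not subdivide at the special points belonging to a factor $\mathbb Z_B$. On each cell of positive dimension, $K$ is constant with stalk in $\mathcal D(k)$. At each remaining special point its stalk lies in $\mathcal D(k+1)$. Hence $R\Gamma_c(\Sigma;K)\in\mathcal D(k+1)$.

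For $\beta=o$, the complex $K$ is constant on $\Sigma$, which is a plane or a closed half-plane. So $R\Gamma_c(\Sigma;K)\in\mathcal D(k+2)$. Both products therefore have floor $k+1$. The corresponding decomposition of $T$ gives $R\Gamma_c(T;K)\in\mathcal D(k+2)$.

By (R) and induction, for $m\ge2$ every $F(w,I)$ has floor $m-1-h$. The last assertion of (R) completes the proof. ∎

**Proof of Theorem 4.1.** The case $J=\emptyset$ is Lemma 3.3. Otherwise, relabel cyclically so that $n\notin J$, and put $m=n-1$.

Apply Proposition 4.5 to the word with $\mathsf a$ exactly at the positions in $J$. By Poincaré duality, $H_q(A_J)$ vanishes for $q>n-2-|J|$ and is free for $q=n-2-|J|$.

For $J'\subset J$ write $A^{J'}=\bigcup_{j\in J'}A_j$. If $J'\neq\emptyset$, let $w$ have $\mathsf c$ at the positions in $J'$ and $\mathsf f$ elsewhere. Then $N(w)$ is an oriented manifold with corners, and its boundary is the preimage of $A^{J'}$. Poincaré–Lefschetz duality, excision and Proposition 4.4 give

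$$H_q(N,A^{J'})\cong H_c^{2n-3-q}(N(w))=0\qquad(q\le n-3).\tag{2}$$

We claim that for disjoint $I,J'\subset J$ with $I\ne\emptyset$,

$$H_q(N,A_I\cup A^{J'})=0\qquad(q\le n-2-|I|).$$

For $|I|=1$ this is (2). For $I=I'\sqcup\{i\}$, the sets $A_{I'}\cup A^{J'}$ and $A_i\cup A^{J'}$ have intersection $A_I\cup A^{J'}$ and union $A_{I'}\cup A^{J'\cup\{i\}}$. The relative Mayer–Vietoris sequence gives the inductive step.

Take $I=J$ and $J'=\emptyset$. Since $N$ is contractible, $A_J$ is nonempty and $\widetilde H_q(A_J)=0$ for $q<n-2-|J|$. ∎

## 5. Removing flat and blocked sides

Side $j$ of a Nevanlinna polygon is *flat* if $\lambda_j$ is a geodesic of length $\le\pi$. Equivalently, some hemisphere has $a_{j-1}$, $a_j$ and a third vertex on its boundary, and its positive boundary arc from $a_{j-1}$ to $a_j$ has length $\ge\pi$. Let $E_j\subset N$ be the closed set where side $j$ is flat. It contains $A_j$. Put

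$$A_J^\circ=A_J\setminus\bigcup_{j\notin J}E_j,\qquad N^\circ=A_\emptyset^\circ.$$

Now let $\Delta\in P_n$. A *stack* on side $j$ is a sequence of hemispheres $H_1,\dots,H_k$ in $\Delta$, with $k\ge1$, satisfying the following conditions. The vertices $a_{j-1},a_j$ divide each $\partial H_i$ into two arcs. The first arc of $H_1$ is side $j$, and $H_{i+1}$ is adjacent to $H_i$ along the second arc of $H_i$. The second arc of $H_k$ is the *base* of the stack.

We call side $j$ of $\Delta$:

- *flat* if it has a stack whose base has length $\le\pi$ and passes through a third vertex;
- *blocked* if $\ell_j\ge\pi$ and it has no stack;
- *regular* otherwise.

Sides of length $\ge2\pi$ are blocked. Let $Q\subset P_n$ consist of the polygons all of whose sides are regular.

**Lemma 5.1.** *The set $Q$ is open. The inclusions $Q\to P_n$ and $A_J^\circ\to A_J$ are isomorphisms on homology and are surjective on fundamental groups. Each set $E_j\setminus\bigcup_{i<j}E_i$ is negligible.*

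*Proof.* **Closedness.** Attaching a hemisphere to a side with $\ell_j<2\pi$ replaces $\ell_j$ by $2\pi-\ell_j$ and adds $\pi$ to two angles. It is therefore an open map. The complement of the union of its image and $\{\ell_j<\pi\}$ is closed. This complement consists of the polygons whose side $j$ is blocked, or is flat with $k=1$.

For each $k$, the polygons whose side $j$ is flat with a stack of $k$ hemispheres form a closed set, since hemispheres and the vertices on their boundaries pass to limits. The area bounds $k$ locally. Hence the set where side $j$ is not regular is closed, and its flat part is closed too.

We show that both parts are negligible by changing the length of one segment. A piece of surface attached along this segment will be *stretched* to fit. For this, place one end of the developed segment at $(1,0,0)$ and the other in $\{z=0,\ y>0\}$. Apply to the piece a shear $(x,y,z)\mapsto(x+sy,y,z)$. These projective maps form a group acting simply transitively on the possible lengths in $(0,\pi)$.

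**Flat sides.** We treat polygons and Nevanlinna polygons together. In the second case, "stack" means the whole pencil and its base is $\lambda_j$.

The vertices on the base $\lambda$ cut it into at least two segments. The surface is the union of the stack and of pieces attached along these segments. A piece may consist of a single side. Let $b$ be the vertex next to $a_{j-1}$ on $\lambda$, and let $c<\pi$ be the length of the part of $\lambda$ between $b$ and $a_j$.

We may replace the length of $[b,a_{j-1}]$ by any number in $(0,\pi-c]$. To do so, stretch the piece attached there, keep the other pieces, and attach a stack with the same number of hemispheres to the new base.

Thus the flat surfaces with a fixed label of $b$, and with fixed $k$, form a product $(0,1]\times Y$. Here $Y$ is the subset where $\lambda$ has length $\pi$. In a limit, $b$ can only be replaced by a vertex closer to $a_{j-1}$ in the cyclic order. So these products arise from a closed filtration, and the flat set is negligible.

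We check that this motion preserves the conditions on every other side $i$. Both ends of side $i$ lie in one piece. So their antipodality is preserved, and so is the comparison of $\ell_i$ with $\pi$.

Flatness and blockedness of side $i$ are decided by hemispheres with $a_{i-1},a_i$ on their boundary. By (H), such a hemisphere lies either in one attached piece or in the stack on side $j$. In the latter case it touches $\lambda$ at an intermediate vertex, so it is the hemisphere $H$ adjacent to $\lambda$.

The positive arc of $\partial H$ from $a_{i-1}$ to $a_i$ is then shorter than $\pi$, and the other arc contains a third vertex. So $H$ cannot start a stack on a side $i$ of length $\ge\pi$, and it cannot take part in making side $i$ flat. All the relevant hemispheres therefore lie in one piece, and they are carried along by a projective map.

**Blocked sides.** Parametrize a blocked side $j$ by arclength as $x(s)$, with $x(0)=a_{j-1}$. Grow into $\Delta$ the lune with tips $x(0),x(\pi)$ and with one edge $x([0,\pi])$. Since there is no stack, the growth stops at an angle $\psi<\pi$.

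The open far edge of this lune contains a vertex. Otherwise there are two possibilities. If it lies in the interior of $\Delta$, the lune can grow further. If it touches a side, it lies in that side, and the two edges form all of $\partial\Delta$, contradicting $n\ge3$.

Let $b$ be the vertex on the open far edge nearest to $x(0)$. The lune is the fan of segments $[b,x(s)]$ for $0\le s\le\pi$. Continue the fan up to the first $\sigma\ge\pi$ at which either $\sigma=\ell_j$ or the open segment $(b,x(\sigma))$ contains a vertex. Then $\Delta$ is the union of the fan and two pieces, attached along its first and last segments.

We may replace $\sigma$ by any number in $[\pi,\infty)$. To do so, lengthen or shorten the fan at its initial end, and stretch the first piece. Side $j$ of the new polygon is blocked, with the same $b$ and with the chosen value of $\sigma$.

The function $\psi$ is continuous on the blocked set, and $\sigma$ is continuous when the label of $b$ is fixed. The reason is the same as in Lemma 3.1: the region swept before stopping persists under small deformations, and an obstructing vertex cannot be swept over.

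So the blocked polygons with fixed $b$ form a product $[\pi,\infty)\times Y$. Again $b$ can only jump towards $a_{j-1}$ in a limit, so the blocked set is negligible. By (H), no hemisphere meets the fan. Every stack on another side therefore lies in one of the two pieces, and the motion preserves the regularity or non-regularity of that side.

**Conclusion.** Remove from $P_n$ the polygons with side $j$ not regular, successively for $j=1,\dots,n$. Each motion preserves the conditions already imposed. So each set removed is closed and negligible in the remaining manifold. The same holds when the sets $E_j$, $j\notin J$, are removed successively from $A_J$. Apply Lemma 2.1. ∎

**Lemma 5.2.** *$N^\circ$ is simply connected.*

*Proof.* Starting from Lemma 3.3, suppose inductively that $M=N\setminus\bigcup_{i<j}E_i$ is simply connected. Let $Z=E_j\cap M$. By Lemmas 2.1 and 5.1, $M\setminus Z$ is connected.

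Consider $\delta:N\to B$, $X\mapsto(v_{j-1},v_j,f(D_j))$. Its framed version is continuous and Möbius equivariant. We can therefore adjust a local slice by a continuous family of Möbius maps so that this version is constant on the slice. It follows that $\delta$ is locally a projection $B\times\mathbb R^{2n-5}\to B$.

Since $E_j=\delta^{-1}(B_l\cup\{o\})$, the set $Z$ is a two-sided, locally flat hypersurface with boundary. It is negligible, so duality gives $H_*(Z,\partial Z;L)=0$ for every local system $L$. Thus $\partial Z\to Z$ is bijective on components and surjective on their fundamental groups.

Take any covering of $M\setminus Z$. Approaching $Z$ from $r>\pi/2$ and from $r<\pi/2$ gives two coverings of $Z$. Over $\partial Z$ they are identified by going around $\partial Z$ through $\delta^{-1}(B_s)$. By the preceding paragraph, this identification extends over $Z$. The covering therefore extends to $M$, and so is trivial. ∎

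## 6. The cubical decomposition

**Lemma 6.1.** *Attaching logarithmic ends identifies $Q$ with the space of tuples $(X,\gamma_1,\dots,\gamma_n)$, where $X\in N$ and $\gamma_j$ is a geodesic leaf of the $j$-th pencil whose length $\ell_j$ and depth $u_j>0$ satisfy:*

**(i)** *$\ell_j<\pi$ or $u_j>\pi$;*

**(ii)** *$X\notin E_j$ or $u_j\notin\pi\mathbb Z$.*

*Proof.* We need two facts about geodesic leaves of length $\le\pi$.

First, two such leaves from different pencils are disjoint. They are distinct maximal geodesics of $X$, so they can only cross transversally, and their lengths allow at most one crossing. If they have a common end they cannot cross, since two great circles through a point meet again at distance $\pi$. Otherwise their ends do not interlace, so the number of crossings is even.

Second, if $X\in E_j$, such a leaf from another pencil does not enter the $j$-th pencil. If it did, it would meet the hemisphere $D_j$. It would then have length $\pi$, with both ends on $\partial D_j$. But the only vertices on $\partial D_j$ that can be antipodal are $a_{j-1}$ and $a_j$.

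Now take a tuple satisfying (i). Each $\gamma_j$ either is shorter than $\pi$, or lies beyond the leaf of depth $u_j-\pi$, which is a geodesic of length $\le\pi$. By the first fact, the half-planes beyond the $\gamma_j$ are disjoint. Removing them leaves a spherical $n$-gon in which every side of length $\ge\pi$ has a stack. By the second fact, its side $j$ is flat exactly when (ii) fails.

Conversely, all sides of a polygon in $Q$ are shorter than $2\pi$, so logarithmic ends can be attached. A side of length $\ge\pi$ has an adjacent hemisphere, and the other arc of that hemisphere contains no third vertex. This gives (i), and (ii) follows from the previous paragraph. Both constructions are continuous. ∎

If $X\notin E_j$, the least deep geodesic leaf of length $<\pi$ in the $j$-th pencil has depth $u\in(0,2\pi)$. The permitted leaves are exactly those of depth $u+k_j\pi$, for $k_j=0,1,2,\dots$. This numbering is continuous on $N\setminus E_j$. Leaf number $k_j$ satisfies

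$$k_j\pi<u_j<(k_j+2)\pi,\qquad \ell_j<\pi\iff k_j\text{ is even}.\tag{3}$$

If $X\in E_j\setminus A_j$, no leaf is permitted. If $X\in A_j$, every leaf is a geodesic of length $\pi$, and the permitted depths are

$$(k_j+1)\pi<u_j<(k_j+2)\pi,\qquad k_j=0,1,2,\dots\tag{4}$$

Let $\Omega=[0,\infty)^n$ with its standard cubical structure. Associate to a polygon in $Q$ the cube $c=(k_1,\dots,k_n)+[0,1]^J$, where $J=\{j:\ell_j=\pi\}$. The polygons associated to $c$ form a set

$$Q_c\cong A_J^\circ\times(0,1)^J.\tag{5}$$

Near $Q_c$, the functions $\ell_j-\pi$, $j\in J$, are part of a coordinate system. Indeed, local coordinates on framed polygons are given by the initial directions and lengths of the sides in $J$, together with the points $v_j$ for $j\notin J$.

By (3) and (4), when $\ell_j$ leaves the value $\pi$, the leaf number becomes $k_j$ on one side and $k_j+1$ on the other. Hence the sets $Q_c$ form a normal-crossing stratification of $Q$. The stratum $Q_c$ has codimension $\dim c$ and trivial normal bundle, and the strata around it correspond to the faces of $c$.

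**Proof of Theorem 1(a).** By [EG], we may assume $n\ge4$.

*Homology.* Let $Q^p$ be the open subset of $Q$ where at most $p$ sides have length $\pi$. By the Thom isomorphism, (5) and Lemma 5.1, the spectral sequence of this filtration has

$$E^1_{p,q}=H_{p+q}(Q^p,Q^{p-1})=\bigoplus_{\dim c=p}H_q(A_{J(c)}).$$

By Theorem 4.1 all these groups are free. They vanish unless either $p+q=n-2$, or $q=0$ and $p\le n-2$.

The group $E^1_{p,0}$ is generated by small cubes transverse to the strata. Their faces are transverse to the neighbouring strata. Thus the augmentations $H_0(A_J)\to\mathbb Z$ define a chain map

$$E^1_{*,0}\longrightarrow C_*(\Omega)$$

to the cellular chain complex of $\Omega$. By Theorem 4.1, this map is an isomorphism in degrees $<n-2$ and is onto in degree $n-2$. Since $\Omega$ is contractible, we obtain $\widetilde H_k(Q)=0$ for $k\ne n-2$.

No differential enters total degree $n-2$. So $H_{n-2}(Q)$ has a finite filtration whose quotients are subgroups of free groups, and it is free.

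Its quotient $E^\infty_{n-2,0}=\ker d^1$ maps onto the group of cellular $(n-2)$-cycles of $\Omega$. That group has infinite rank, since it contains the boundaries of infinitely many disjoint $(n-1)$-cubes. Thus $H_{n-2}(Q)$ is free of countably infinite rank. By Lemma 5.1, $P_n$ has the same homology as $Q$.

*Fundamental group.* By general position, $\pi_1(Q^1)\to\pi_1(Q)$ is onto. The manifold $Q^1$ is divided by disjoint two-sided walls into chambers. The chambers are copies of $N^\circ$, so they are simply connected by Lemma 5.2. Each wall $Q_c$, for an edge $c$, is connected by Theorem 4.1 and Lemma 5.1. By van Kampen's theorem, $\pi_1(Q^1)$ is the fundamental group of the 1-skeleton of $\Omega$.

Since $n\ge4$, Theorem 4.1 and Lemma 5.1 show that $Q_c$ is nonempty for every square $c$. A small disc transverse to $Q_c$ kills the boundary of that square. These boundaries normally generate the fundamental group of the 1-skeleton. So $Q$ is simply connected, and by Lemma 5.1 so is $P_n$.

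By the Hurewicz theorem, a basis of $H_{n-2}(P_n)$ is represented by maps from $S^{n-2}$. Together these give a homology isomorphism

$$\bigvee_{i=1}^{\infty}S^{n-2}\longrightarrow P_n$$

between simply connected spaces of CW type. By Whitehead's theorem it is a homotopy equivalence. ∎

## References

[EG] A. Eremenko and A. Gabrielov, *The space of Schwarz–Klein spherical triangles*, arXiv:2006.16874.

[EGT] A. Eremenko, A. Gabrielov and V. Tarasov, *Metrics with conic singularities and spherical polygons*, Illinois J. Math. 58 (2014), 739–755.

[EMP] A. Eremenko, G. Mondello and D. Panov, *Moduli of spherical tori with one conical point*, Geom. Topol. 27 (2023); arXiv:2008.02772.

[FB] M. Fortier Bourque, *The space of immersed polygons*, arXiv:2406.02519.

[G] A. Gabrielov, *Classification of generic spherical quadrilaterals*, Arnold Math. J. 9 (2023), 151–203.

[GM] S. Gupta and M. Mj, *Meromorphic projective structures, grafting and the monodromy map*, arXiv:1904.03804.

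[KP] R. Kulkarni and U. Pinkall, *A canonical metric for Möbius structures and its applications*, Math. Z. 216 (1994).

[KS] M. Kashiwara and P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[MP1] G. Mondello and D. Panov, *Spherical surfaces with conical points: systole inequality and moduli spaces with many connected components*, arXiv:1807.04373.

[MP2] G. Mondello and D. Panov, *On decorated representation spaces associated to spherical surfaces*, arXiv:2305.07160.

[N] R. Nevanlinna, *Über Riemannsche Flächen mit endlich vielen Windungspunkten*, Acta Math. 58 (1932).

[S] J.-M. Schlenker, *Small deformations of polygons*, arXiv:math/0410058.
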